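\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Sp{{\mathbb S}}
\newcommand\E{{\mathbb E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cH{{\mathcal H}}
\newcommand\ind{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Gaussian fluctuations in $3$-dimensional Berry's model]{A necessary and sufficient condition for Gaussian fluctuations in $3$-dimensional Berry's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

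\begin{abstract}
We study the length of the dislocation lines of a complex Gaussian random wave in a growing convex domain of $\R^3$, assuming neither isotropy nor any decay of the covariance function. We find the order of the variance for every such wave, and we give a necessary and sufficient condition for the central limit theorem. In particular, we characterize the waves whose variance is proportional to the volume and show that all of them have Gaussian fluctuations. The examples include the power law model for the whole range of its exponent, and monochromatic waves for which the central limit theorem fails.
\end{abstract}

\maketitle

\noindent{\bf AMS classification:} 60G60; 60G15, 60F05, 60D05.\\
{\bf Keywords:} Random waves, nodal length, Wiener chaos, central limit theorem, long-range dependence.

\section{Introduction}

The zeros of a complex random wave in space form curves, called dislocation or nodal lines. Berry and Dennis \cite{BD} computed their mean length, and Dalmao, Estrade and Le\'on \cite{DEL} studied the fluctuations of the length in a large cube. The main limit theorem of \cite{DEL} concerns isotropic waves with a spectral density, whose covariance function and its first two derivatives tend to zero and are square integrable. It states that the variance is asymptotically a positive multiple of the volume and that a central limit theorem (CLT) holds. Two models outside this class are treated separately in \cite{DEL}: the isotropic monochromatic wave, whose limit variance was later shown to be positive by Dalmao \cite{Da}, and a power law model with exponent $0<\beta<1/4$, whose limit is not Gaussian.

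The closest subsequent work is that of Gass \cite{Ga}. Using the positivity of chaotic variances in Fourier space, he proves the CLT with positive variance under square integrability, in any dimension and without isotropy. He also treats monochromatic waves, proving the cancellation of the second chaos when the spectrum has a $C^1$ density on the sphere. Cumulants of nodal volumes are studied in \cite{AGLS}. For integrals of a function of a scalar isotropic field, Maini and Nourdin \cite{MN} give a sufficient spectral condition for the CLT that allows long memory; see also \cite{Gr}. In the opposite direction, regularly varying long memory yields non-Gaussian limits \cite{DM}. As pointed out in \cite[Section 1.1]{Ga}, a spectral condition separating these two behaviours has been missing, and it was unclear whether the singularity of the spectrum at the origin is enough to decide between them. In dimension one, the variance of the number of zeros is described in great generality by Lachi\`eze-Rey \cite{LR} and by Assaf, Buckley and Feldheim \cite{ABF}. Under a mild mixing condition it is governed by $r-r''/r''(0)$, where $r$ is the covariance \cite{ABF}. This is the analogue of the function $\cL r$ below.

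\medskip

Here we determine the order of the variance, and decide whether the CLT holds, for every non-degenerate wave of the model of \cite{DEL} with $C^1$ paths. The second chaos does not see the frequencies on a certain ellipsoid. We show that the fourth chaos sees all of them, whatever the anisotropy, so that these two chaoses give the order of the variance. For a non-atomic spectrum the higher chaoses are always asymptotically Gaussian. There remain exactly two obstructions to the CLT, one in the second chaos and one in the fourth, and both occur. An argument on the growth of moments shows that they cannot compensate each other.

\medskip

Section \ref{sec:model} describes the model and states the results. Section \ref{sec:exp} examines how the expected length responds to a deterministic perturbation of the wave. Section \ref{sec:H} establishes the chaotic decomposition and estimates its terms. The limit theorems are proved in Section \ref{sec:clt}, which ends with the monochromatic and power law models.

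\section{Model and main results}\label{sec:model}

Let $\psi=\xi+i\eta:\R^3\to\C$, where $\xi$ and $\eta$ are independent centered stationary Gaussian fields with covariance function
\[
r(x)=\int_{\R^3}e^{i\la k,x\ra}F(dk).
\]
Here $F$ is a symmetric probability measure; in the notation of \cite{DEL}, $F(dk)=\Pi(dk)/|k|^2$. Our only assumptions, in force throughout, are that \emph{the paths are almost surely $C^1$ and the matrix $\Lambda=-r''(0)$ is positive definite}. The first one implies $\int|k|^2F(dk)<\infty$.

For a bounded Borel set $U$, let $\ell(U)$ be the length (one-dimensional Hausdorff measure) of $\{x\in U:\psi(x)=0\}$. The Kac--Rice formula, valid for non-degenerate Gaussian fields with $C^1$ paths \cite[Theorem 2.2]{AAL}, gives
\begin{equation}\label{e:mean}
\E\,\ell(U)=m\vol(U),\qquad m=\frac1{2\pi}\E|\xi'(0)\wedge\eta'(0)|.
\end{equation}
Let $A$ be the Hessian matrix at $y=0$ of
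\[
y\longmapsto\frac{\E|(\xi'(0)+y)\wedge\eta'(0)|}{\E|\xi'(0)\wedge\eta'(0)|}.
\]
It depends only on $\Lambda$. By Lemma \ref{l:P} below it is positive definite, and $A=I/(3\lambda)$ if $\Lambda=\lambda I$. We set
\[
L(k)=1-\la Ak,k\ra,\qquad \cL r=r+\sum_{i,j}A_{ij}r''_{ij},\qquad \nu(dk)=|L(k)|\,F(dk).
\]
Thus $\cL r$ is the Fourier transform of the signed measure $LF$.

Fix a compact convex set $Q\subset\R^3$ with non-empty interior. For real $n\ge1$, let $Q_n=nQ$ and $\sigma_n^2=\Var\ell(Q_n)$. We write $B(k,t)$ for the ball of center $k$ and radius $t$, and $B_t=B(0,t)$. The notation $a_n\lesssim b_n$ means $a_n\le Cb_n$ for large $n$, with $C$ independent of $n$, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold. Finally, put
\[
v_n^2=n^3\int_{B_n}\big((\cL r(x))^2+r(x)^4\big)\,dx .
\]

\begin{theorem}\label{t:main}
For every wave $\psi$ as above, the following statements hold.
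\begin{enumerate}[(i)]
\item $\Var\ell(Q_n)\asymp v_n^2$.
\item Along any given sequence $n\to\infty$, the distribution of $(\ell(Q_n)-\E\ell(Q_n))/\sigma_n$ converges to the standard normal distribution if and only if, along that sequence,
\begin{gather}
n^3\sup_{k\in\R^3}\nu\big(B(k,1/n)\big)=o(v_n),\tag{C1}\label{C1}\\
\int_{B_n}r(x)^2\,dx=o(v_n).\tag{C2}\label{C2}
\end{gather}
\end{enumerate}
\end{theorem}

In particular, the variance is always at least of the order of the volume. Neither its order nor the validity of the CLT depends on the shape of $Q$. Our first corollary gives the exact range of validity of the conclusion of \cite[Theorem 3]{DEL}.

\begin{corollary}\label{c:linear}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\cL r\in L^2(\R^3)$ and $r\in L^4(\R^3)$.
\item $\liminf_{n\to\infty}\sigma_n^2/\vol(Q_n)<\infty$.
\item There is $0<V<\infty$ such that $\sigma_n^2/\vol(Q_n)\to V$ and $(\ell(Q_n)-\E\ell(Q_n))/\vol(Q_n)^{1/2}$ converges in distribution to $N(0,V)$.
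\end{enumerate}
\end{corollary}

For isotropic waves the conditions simplify, and we also get the leading constant when the variance is superlinear.

\begin{corollary}\label{c:iso}
Assume that $F$ is rotation invariant and $F(\{0\})=0$. Write $\Lambda=\lambda I$, so that $\cL r=r+\Delta r/(3\lambda)$.
\begin{enumerate}[(i)]
\item If $\cL r\in L^2(\R^3)$, then (c) above holds. Otherwise $\sigma_n^2/\vol(Q_n)\to\infty$ and
\[
\sigma_n^2\sim\frac{\lambda^2}{\pi^2}\iint_{Q_n\times Q_n}(\cL r(x-y))^2\,dx\,dy .
\]
\item The CLT holds as $n\to\infty$ if and only if $n^3F(B_{1/n})=o(v_n)$. In particular, it holds whenever $F(B_t)=o(t^{3/2})$ as $t\to0$.
\end{enumerate}
\end{corollary}

The last condition is weaker than $\int|k|^{-3/2}F(dk)<\infty$, which is the one used in \cite{MN} for functionals of Hermite rank two. The examples of Sections \ref{sec:mono} and \ref{sec:power} show that neither of \eqref{C1} and \eqref{C2} implies the other. They also show that the behaviour of $F$ near the origin does not decide the CLT for the nodal length, even among isotropic waves. When the CLT fails, we identify the limit distribution only for the power law model.

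\section{Expected nodal length of a perturbed wave}\label{sec:exp}

Add to $\xi$ a deterministic function with value $s$ and gradient $y$ at some point. The Kac--Rice density of the nodal length at that point becomes
\[
\Phi(s,y)=\frac{e^{-s^2/2}}{2\pi}\,\E|(\xi'(0)+y)\wedge\eta'(0)|,\qquad (s,y)\in\R\times\R^3 .
\]
Let $\Phi_q$ be the homogeneous term of degree $q$ in the Taylor series of $\Phi$ at $0$. Let $\widetilde\Phi_q$ be the symmetric $q$-linear form on $\C^4$ whose restriction to the diagonal is $\Phi_q$, and put
\[
P_q(k_1,\dots,k_q)=\widetilde\Phi_q\big((1,ik_1),\dots,(1,ik_q)\big).
\]
Since $\Phi$ is even in $y$, $P_q$ is a real symmetric polynomial.

\begin{lemma}\label{l:P}
The matrix $A$ is positive definite, and $P_2(k,k')=-\frac m2(1+\la Ak,k'\ra)$. If $\Lambda=\lambda I$, then $A=I/(3\lambda)$ and $m=\lambda/\pi$. For every $\Lambda$,
\begin{equation}\label{e:P4}
L(k)=0\quad\Longrightarrow\quad P_4(k,k,-k,-k)\le-\frac m{48}.
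\end{equation}
\end{lemma}

\begin{proof}
Let $N,N'$ be independent standard normal vectors in $\R^2$, let $z\in\R^2$ and $t=|z|^2$. As $\E|N|^3=3\E|N|$ and $\E|N|^5=15\E|N|$,
\[
\E|N+z|=e^{-t/2}\,\E\big(|N|e^{\la z,N\ra}\big)=\sqrt{\tfrac\pi2}\,e^{-t/2}\Big(1+\frac{3t}4+\frac{15t^2}{64}+O(t^3)\Big).
\]
Hence
\begin{equation}\label{e:det}
\E|\det(N+z,N')|=\sqrt{\tfrac2\pi}\,\E|N+z|=1+\frac t4-\frac{t^2}{64}+O(t^3).
\end{equation}
For $\theta\in\Sp^2$, denote by $y_\theta$ the projection of $y$ on $\theta^\perp$, by $\Lambda_\theta$ the covariance of $\xi'(0)_\theta$ in that plane, and put $t_\theta(y)=|\Lambda_\theta^{-1/2}y_\theta|^2$. With $d\theta$ the uniform probability on $\Sp^2$, we have
\[
|y\wedge y'|=2\int|\la y\wedge y',\theta\ra|\,d\theta=2\int|\det(y_\theta,y'_\theta)|\,d\theta .
\]
So \eqref{e:det} gives $m=\frac1\pi\int\sqrt{\det\Lambda_\theta}\,d\theta$ and
\[
\Phi(s,y)=m\,e^{-s^2/2}\Big(1+\frac{a_1(y)}4-\frac{a_2(y)}{64}+O(|y|^6)\Big),
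\]
where $a_j(y)$ is the mean of $t_\theta(y)^j$ for the probability proportional to $\sqrt{\det\Lambda_\theta}\,d\theta$. Therefore $\la Ay,y\ra=a_1(y)/2$. This is positive for $y\ne0$ and equals $|y|^2/(3\lambda)$ when $\Lambda=\lambda I$. Moreover,
\[
\Phi_2=\frac m2\big(\la Ay,y\ra-s^2\big),\qquad \Phi_4=m\Big(\frac{s^4}8-\frac{s^2a_1(y)}8-\frac{a_2(y)}{64}\Big),
\]
and the formula for $P_2$ follows. Since $(\cos\phi,-k\sin\phi)=\frac12e^{i\phi}(1,ik)+\frac12e^{-i\phi}(1,-ik)$,
\[
\frac38P_4(k,k,-k,-k)=\frac1{2\pi}\int_0^{2\pi}\Phi_4(\cos\phi,-k\sin\phi)\,d\phi=\frac m{512}\big(24-8a_1(k)-3a_2(k)\big).
\]
If $L(k)=0$, then $a_1(k)=2$, and $a_2(k)\ge4$ by Jensen's inequality. This proves \eqref{e:P4}.
\end{proof}

By continuity and compactness, we can cover the ellipsoid $\{L=0\}$ with finitely many open balls $T_j$ such that $T_j\cap(-T_j)=\emptyset$ and
\begin{equation}\label{e:caps}
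P_4(k_1,k_2,-k_3,-k_4)\le-\frac m{50}\qquad\text{for }k_1,\dots,k_4\in T_j .
\end{equation}
We fix these balls and put $F_j=\ind_{T_j}F$ and $G=(1+|k|^2)F$. Outside the balls, $|L(k)|/(1+|k|^2)$ is bounded below by a positive constant. Thus
\begin{equation}\label{e:dom}
F_j\le F\le G,\qquad \nu\le CG,\qquad G\le C\Big(\nu+\sum_jF_j\Big).
\end{equation}

\section{Hermite expansion and chaotic decomposition}\label{sec:H}

We refer to \cite{NP} for standard facts on multiple integrals, contractions and Malliavin derivatives.

\subsection{The expansion}

The vector $Y(x)=(\xi(x),\eta(x),\Lambda^{-1/2}\xi'(x),\Lambda^{-1/2}\eta'(x))$ is standard normal in $\R^8$. Denote the Hermite polynomials in one or several variables by $H_j$ and $H_\alpha$. For $\alpha\in\N^8$, let $c_\alpha=b_{\alpha_1}b_{\alpha_2}d_{(\alpha_3,\dots,\alpha_8)}$, where $b_j=H_j(0)/(j!\sqrt{2\pi})$ and the $d_\gamma$ are the Hermite coefficients of $(z,z')\mapsto|\Lambda^{1/2}z\wedge\Lambda^{1/2}z'|$. Put
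\[
\Psi_q=\sum_{|\alpha|=q}c_\alpha H_\alpha,\qquad I_q(U)=\int_U\Psi_q(Y(x))\,dx .
\]
By parity, $c_\alpha=0$ unless the degrees of $H_\alpha$ in $(\xi,\xi')$ and in $(\eta,\eta')$ are both even. The following expansion is classical \cite{KL,DEL}. We check that it holds under our assumptions.

\begin{proposition}\label{p:exp}
There are $\delta_0,C>0$ such that $\E\,\ell(U)^2\le C\vol(U)$ for all Borel sets $U$ of diameter less than $\delta_0$. For every bounded Borel set $U$,
\[
\ell(U)-\E\ell(U)=\sum_{q\ge1}I_{2q}(U)\quad\text{in }L^2 .
\]
\end{proposition}

\begin{proof}
Choose $\delta_0,c>0$ with $1-r(x)^2\ge c|x|^2$ for $|x|\le\delta_0$. First let $U$ be open, of diameter less than $\delta_0$. Let $J=|\xi'\wedge\eta'|$, let $\varphi_\eps$ be the $N(0,\eps I)$ density on $\R^2$, and let $\ell_\eps=\int_U\varphi_\eps(\psi(x))J(x)\,dx$.

For distinct $x,y\in U$, let $\Sigma$ be the covariance matrix of $(\psi(x),\psi(y))\in\R^4$. Given that this vector equals $\Sigma^{1/2}z$, the first derivatives of $\psi$ at $x$ and $y$ are Gaussian with bounded variances and with means $O(|z|)$. The conditional expectation of $J(x)J(y)$, multiplied by the density of $(\psi(x),\psi(y))$, is thus at most
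\[
\frac{C(1+|z|^4)e^{-|z|^2/2}}{1-r(x-y)^2}\le\frac{C'}{|x-y|^2}.
\]
As $|x|^{-2}$ is locally integrable in $\R^3$, we get $\E\ell_\eps^2\le C\vol(U)$.

By \cite[Proposition 2.1]{AAL}, which applies to $C^1$ fields with bounded one-point densities, the set $\{\psi=0,J=0\}$ has almost surely zero length. The co-area formula and the implicit function theorem then give $\ell(U)\le\liminf_{\eps\to0}\ell_\eps$ almost surely, so $\E(\ell(U)-\ell_\eps)^+\to0$. Also $\E\ell_\eps\to\E\ell(U)$ by \eqref{e:mean}. Hence $\ell_\eps\to\ell(U)$ in $L^1$, and therefore weakly in $L^2$. This gives the moment bound. It also gives the expansion, because the Hermite coefficients of $\varphi_\eps$ tend to $b_{\alpha_1}b_{\alpha_2}$, so that the $q$-th chaotic projection of $\ell_\eps$ tends to $I_q(U)$.

Outer regularity extends the bound, and then the expansion, to Borel sets of diameter less than $\delta_0$. The general case follows by additivity.
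\end{proof}

Let $R(x)$ be the operator norm of the matrix $\Gamma(x)=\E(Y(0)Y(x)^\top)$. The function $R$ is even, uniformly continuous and at most $1$. Let $\tau_q\in(\R^8)^{\otimes q}$ be the symmetric tensor with $\la\tau_q,z^{\otimes q}\ra=\sum_{|\alpha|=q}c_\alpha z^\alpha$. Since $j!\,b_j^2\le1$ and $\sum\gamma!\,d_\gamma^2<\infty$, we have $q!\|\tau_q\|^2=\sum_{|\alpha|=q}\alpha!\,c_\alpha^2\le C(q+1)$. This yields a form of Arcones' inequality \cite{Ar}:
\begin{equation}\label{e:arc}
\big|\E\big(\Psi_q(Y(0))\Psi_q(Y(x))\big)\big|=q!\,\big|\la\tau_q,\Gamma(x)^{\otimes q}\tau_q\ra\big|\le C(q+1)R(x)^q .
\end{equation}

For a measure or a function $\mu$, write $\widehat\mu(x)=\int e^{i\la k,x\ra}\mu(dk)$. Let $\cH$ be the real Hilbert space of those $h\in L^2(F;\C)$ with $h(-k)=\overline{h(k)}$. We realize $\xi(x)=W(e^{i\la\cdot,x\ra}\oplus0)$ and $\eta(x)=W(0\oplus e^{i\la\cdot,x\ra})$, where $W$ is isonormal over $\cH\oplus\cH$, and we denote multiple integrals by $I^W_q$. If $\iota_x:\R^8\to\cH\oplus\cH$ is the isometry with $\la z,Y(x)\ra=W(\iota_xz)$, then
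\begin{equation}\label{e:kernel}
I_q(Q_n)=I^W_q(f_{q,n}),\qquad f_{q,n}=\int_{Q_n}\iota_x^{\otimes q}\tau_q\,dx .
\end{equation}

Conditioning on $\xi$ keeps the indices $\alpha$ that do not involve $(\eta,\eta')$. By the generating function of Hermite polynomials, the corresponding $c_\alpha$ are the Taylor coefficients of $\Phi$ in the variables $(s,\Lambda^{-1/2}y)$. As $(\xi(x),\xi'(x))$ is represented by $e^{i\la k,x\ra}(1,ik)$, we obtain
\begin{equation}\label{e:xikernel}
\E\big(I_q(Q_n)\mid\xi\big)=I_q^W(f^\xi_{q,n}),\qquad f^\xi_{q,n}=\widehat{\ind_{Q_n}}(k_1+\dots+k_q)\,P_q(k_1,\dots,k_q)\in\cH^{\otimes q}.
\end{equation}

\subsection{Spectral estimates}

We call the cubes $C_z=n^{-1}(z+[0,1)^3)$, $z\in\Z^3$, the cells of mesh $1/n$. For a finite positive measure $\mu$, set
\[
E_n(\mu)=\sum_z\mu(C_z)^2,\qquad M_n(\mu)=\max_z\mu(C_z).
\]
A ball of radius $1/n$ meets at most $27$ cells, and each cell lies in such a ball. So $M_n(\mu)\asymp\sup_k\mu(B(k,1/n))$. Let $K_n=|\widehat{\ind_{Q_n}}|^2$. Part (b) of the next lemma is a version of the classical majorant principle for positive definite functions.

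\begin{lemma}\label{l:F}
Let $\mu$ be a finite positive measure, $\mu'$ a complex measure with $|\mu'|\le\mu$, and $a>0$.
\begin{enumerate}[(a)]
\item $\iint K_n(k-k')\,\mu(dk)\mu(dk')\asymp n^6E_n(\mu)$.
\item $\int_{B_{an}}|\widehat{\mu'}|^2\lesssim n^3E_n(\mu)\lesssim\int_{B_n}|\widehat\mu|^2$, and $\int_{B_{an}}|\widehat{\mu'}|^4\lesssim\int_{B_n}|\widehat\mu|^4$.
\item The operator on $L^2(\mu)$ with kernel $\widehat{\ind_{Q_n}}(k-k')$ has norm $\asymp n^3M_n(\mu)$.
\end{enumerate}
These bounds hold for all $n\ge1$, with constants depending only on $Q$ and $a$.
\end{lemma}

\begin{proof}
Fix an integer $N_0$, depending on $Q$, so large that
\begin{equation}\label{e:N0}
\operatorname{Re}\widehat{\ind_{Q_n}}(k)\ge\tfrac12\vol(Q_n)\qquad\text{for }|k|_\infty\le\frac2{N_0n}.
\end{equation}
Subdividing the cells shows that $E_{N_0n}\asymp E_n$ and $M_{N_0n}\asymp M_n$.

(a) For the lower bound, keep the pairs $k,k'$ in a common cell of mesh $1/(N_0n)$. For the upper bound, put $\kappa_z=\sup_{|k-z|_\infty\le1}K_1(k)$. Since $\widehat{\ind_Q}\in H^2(\R^3)$, Sobolev's inequality on cubes gives $\sum\kappa_z<\infty$. The integral is at most $n^6\sum_{z,z'}\kappa_{z-z'}\mu(C_z)\mu(C_{z'})\le n^6E_n(\mu)\sum\kappa_z$.

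(b) We have
\begin{equation}\label{e:pars}
\iint_{Q_n\times Q_n}|\widehat{\mu'}(x-y)|^2\,dx\,dy=\iint K_n(k-k')\,\mu'(dk)\overline{\mu'}(dk').
\end{equation}
The first inequality follows from (a) with $Q=B_{2a}$, and the second from (a) with $Q=B_{1/2}$ and $\mu'=\mu$. For fourth powers, apply both to $\mu'*\mu'$ and $\mu*\mu$.

(c) The quadratic form of the operator is $h\mapsto\int_{Q_n}|\widehat{\bar h\mu}|^2$. By (b) and Cauchy--Schwarz it is $\lesssim n^3E_n(|h|\mu)\le n^3M_n(\mu)\|h\|^2$. For the lower bound, let $h$ be the indicator of a cell of mesh $1/(N_0n)$ and use \eqref{e:N0}.
\end{proof}

Let $g=\widehat G=r-\Delta r$. We shall work with the auxiliary scale
\[
s_n^2=n^6E_n(\nu)+n^3\int_{B_n}g^4\ \gtrsim\ n^3 .
\]
Each entry of $\Gamma$ is the Fourier transform of a measure dominated by $CG$. So for fixed $a$ and all $n\ge1$,
\begin{equation}\label{e:R}
\int_{B_{an}}R^2\le Cn^3E_n(G),\qquad\int_{B_{an}}R^4\le C\int_{B_n}g^4 .
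\end{equation}

\subsection{Chaoses of order four and higher}

The next lemma adapts the splitting argument of \cite[Proposition 2.1]{EL}. We sort pairs of cubes by their correlation rather than by their distance, so that no decay is needed.

\begin{lemma}\label{l:tail}
There are finite constants $\eps_N\to0$ such that, for $N\ge2$ and $n\ge1$,
\[
\sum_{q\ge N}\Var I_{2q}(Q_n)\le\eps_N\,n^3\int_{B_n}g^4 .
\]
\end{lemma}

\begin{proof}
Tile $\R^3$ by translates of a cube $U_0$ of diameter less than $\delta_0$, so small that $R$ oscillates by at most $1/4$ on every translate of $U_0-U_0$. The convex subsets $U$ of $U_0$ form a totally bounded family for the distance $\vol(U\triangle U')$, by Blaschke's selection theorem. By Proposition \ref{p:exp}, the corresponding variables $\ell(U)$ form a totally bounded subset of $L^2$. Hence
\[
\eps_N'=\sup_{U\subset U_0\text{ convex}}\ \sum_{q\ge N}\Var I_{2q}(U)\longrightarrow0 .
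\]
For two tiles $U,U'$, consider $\big|\sum_{q\ge N}\Cov(I_{2q}(U\cap Q_n),I_{2q}(U'\cap Q_n))\big|$. If $R\le1/2$ on $U-U'$, then \eqref{e:arc} bounds it by
\[
C\sum_{q\ge N}(2q+1)2^{4-2q}\iint_{U\times U'}R(x-y)^4\,dx\,dy .
\]
Otherwise $R\ge1/4$ on $U-U'$, and Cauchy--Schwarz and stationarity bound it by
\[
\eps'_N\le\frac{4^4\eps'_N}{\vol(U_0)^2}\iint_{U\times U'}R(x-y)^4\,dx\,dy .
\]
Sum over the tiles that meet $Q_n$ and use \eqref{e:R}.
\end{proof}

\subsection{The second chaos}

We write $\|f\|_{\rm op}$ for the norm of the operator associated with a symmetric kernel $f$ of order two.

\begin{lemma}\label{l:I2}
As $n\to\infty$,
\begin{align}
\Var I_2(Q_n)&=m^2\iint_{Q_n\times Q_n}(\cL r(x-y))^2\,dx\,dy+o(s_n^2)\label{e:I2a}\\
&=m^2\iint K_n(k-k')\,\nu(dk)\nu(dk')+o(s_n^2).\label{e:I2b}
\end{align}
Moreover $\|f_{2,n}\|_{\rm op}=t_n+o(s_n)$, where $t_n\asymp n^3M_n(\nu)$.
\end{lemma}

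\begin{proof}
\textbf{Step 1: boundary terms.} Let $\omega(k,k')=\min(1,|k-k'|^2)(1+|k|^2)(1+|k'|^2)$. We claim that
\begin{equation}\label{e:bdry}
\Omega_n:=\iint K_n(k-k')\,\omega(k,k')\,F(dk)F(dk')=o(s_n^2).
\end{equation}
We have $\min(1,|k|^2)\le C\int_{B_1}|1-e^{i\la k,y\ra}|^2dy$, and $(1-e^{i\la k,y\ra})\widehat{\ind_{Q_n}}(k)$ is the Fourier transform of $\ind_{Q_n}-\ind_{Q_n+y}$. For $|y|\le1$ this difference vanishes outside the $1$-neighbourhood $S_n$ of $\partial Q_n$, and $\vol(S_n)\lesssim n^2$. By Fubini and Cauchy--Schwarz, for some $a$ and all $t\ge0$,
\[
\Omega_n\lesssim\iint_{S_n\times S_n}g(x-y)^2\,dx\,dy\lesssim n^2t^3+n^3\Big(\int_{B_{an}\setminus B_t}g^4\Big)^{1/2}.
\]
If $g\notin L^4$, take $t=0$; then Lemma \ref{l:F}(b) gives $\Omega_n=o(n^3\int_{B_n}g^4)$. If $g\in L^4$, let $n\to\infty$ and then $t\to\infty$ to get $\Omega_n=o(n^3)$. This proves \eqref{e:bdry}.

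\smallskip
\textbf{Step 2: variance.} Write $w=1-\la Ak,k'\ra$, $L=L(k)$, $L'=L(k')$, $\kappa=A^{1/2}k$ and $\kappa'=A^{1/2}k'$. Then
\begin{equation}\label{e:alg}
w^2-LL'=|\kappa-\kappa'|^2-|\kappa\wedge\kappa'|^2,\qquad 2w=L+L'+|\kappa-\kappa'|^2 .
\end{equation}
Since $|\kappa\wedge\kappa'|\le|\kappa|\min(|\kappa'|,|\kappa-\kappa'|)$, we get
\begin{equation}\label{e:wLL}
\big|w^2-|LL'|\big|\le|w^2-LL'|\le C\omega .
\end{equation}
The kernel $f_{2,n}$ is the direct sum of two copies of $f^\xi_{2,n}$, one for $\xi$ and one for $\eta$. By \eqref{e:xikernel} and Lemma \ref{l:P}, the operator associated with $f^\xi_{2,n}$, extended to $L^2(F;\C)$, has integral kernel
\[
f^\xi_{2,n}(k,-k')=-\frac m2\,\widehat{\ind_{Q_n}}(k-k')\,w .
\]
Hence $\Var I_2(Q_n)=m^2\iint K_n(k-k')\,w^2\,dF\,dF$. Now \eqref{e:I2a} and \eqref{e:I2b} follow from \eqref{e:wLL}, \eqref{e:bdry} and \eqref{e:pars} with $\mu'=LF$.

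\smallskip
\textbf{Step 3: operator norm.} Let $\widetilde w=(L_+L'_+)^{1/2}-(L_-L'_-)^{1/2}$, where $L_\pm$ are the positive and negative parts. We check that $(w-\widetilde w)^2\le C\omega$. This is clear if $|k-k'|\ge1$, so assume $|k-k'|<1$.
\begin{itemize}
\item If $LL'\le0$, then $\widetilde w=0$ and $w^2\le w^2-LL'$.
\item If $LL'>0$ and $w\widetilde w\ge0$, then $(w-\widetilde w)^2\le|w^2-\widetilde w^2|=|w^2-LL'|$.
\item If $w\widetilde w<0$, the second identity in \eqref{e:alg} forces $L,L'<0<w$. Then $|w-\widetilde w|\le w+\frac12(|L|+|L'|)=\frac12|\kappa-\kappa'|^2$.
\end{itemize}
By \eqref{e:bdry}, replacing $w$ with $\widetilde w$ changes the operator by $o(s_n)$ in Hilbert--Schmidt norm. The new operator is a direct sum of two blocks, acting on $\{L>0\}$ and $\{L<0\}$. Up to the factors $\mp m/2$, they are unitarily equivalent to the operators of Lemma \ref{l:F}(c) for $\mu=L_\pm F$. Its norm is therefore $\asymp n^3M_n(\nu)$.
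\end{proof}

\section{Asymptotic variance and limit theorems}\label{sec:clt}

\subsection{Order of the variance}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
We show that
\begin{equation}\label{e:scales}
\sigma_n\asymp s_n\asymp v_n .
\end{equation}
Lemma \ref{l:tail}, \eqref{e:I2b} and Lemma \ref{l:F}(a) give $\sigma_n\lesssim s_n$. Lemma \ref{l:F}(b) gives $v_n\lesssim s_n$.

For the converse bounds, \eqref{e:dom} and Lemma \ref{l:F}(b) give $\int_{B_n}g^4\lesssim\int_{B_n}|\widehat\nu|^4+\sum_j\int_{B_n}|\widehat F_j|^4$. As $\widehat\nu$ is bounded, $\int_{B_n}|\widehat\nu|^4\lesssim\int_{B_n}|\widehat\nu|^2\lesssim n^3E_n(\nu)$. Thus
\begin{equation}\label{e:split}
s_n^2\lesssim n^6E_n(\nu)+\sum_jn^3\int_{B_n}|\widehat F_j|^4 .
\end{equation}
By \eqref{e:I2b}, the first term is $\lesssim\sigma_n^2+o(s_n^2)$. Comparing \eqref{e:I2a} and \eqref{e:I2b} for $Q=B_{1/2}$ shows that it is also $\lesssim v_n^2+o(s_n^2)$; note that $s_n$ and $v_n$ do not depend on $Q$.

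The other terms are $\lesssim n^3\int_{B_n}r^4\le v_n^2$, because $F_j\le F$. They are also $\lesssim\sigma_n^2$. Indeed, by \eqref{e:xikernel}, \eqref{e:caps}, the symmetry of $F$ and Lemma \ref{l:F},
\[
\sigma_n^2\ge\|f^\xi_{4,n}\|^2\gtrsim\int K_n(k_1+k_2-k_3-k_4)\,dF_j^{\otimes4}\asymp n^6E_n(F_j*F_j)\asymp n^3\int_{B_n}|\widehat F_j|^4 .
\]
Inserting these bounds in \eqref{e:split} and absorbing $o(s_n^2)$ proves \eqref{e:scales}.
\end{proof}

\subsection{The criterion for the central limit theorem}

We need two facts on Wiener chaos. The first is a combination of the fourth moment theorem \cite{NuP} and the asymptotic independence theorem of \cite{NR}. We include a short proof by the method of \cite{NO}.

\begin{lemma}\label{l:indep}
Let $X_n=\sum_{1\le q<q_0}I^W_q(h_{q,n})$ and $Z_n=\sum_{q_0\le q\le q_1}I^W_q(h_{q,n})$, with symmetric kernels of bounded norms. Assume $\|h_{q,n}\otimes_lh_{q,n}\|\to0$ for $q_0\le q\le q_1$ and $1\le l<q$. Then, for every real $t$,
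\[
\E e^{it(X_n+Z_n)}-e^{-t^2\Var(Z_n)/2}\,\E e^{itX_n}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We omit the index $n$. For $q\ge q_0$ and $1\le l\le p\le q$ with $l<q$,
\[
\|h_p\otimes_lh_q\|^2=\la h_p\otimes_{p-l}h_p,\,h_q\otimes_{q-l}h_q\ra\le\|h_p\|^2\|h_q\otimes_{q-l}h_q\|\to0 .
\]
Let $D$ be the Malliavin derivative and $\zeta=\sum_{q\ge q_0}q^{-1}DI_q^W(h_q)$. By the product formula, $\la\zeta,DX\ra$ and $\la\zeta,DZ\ra-\Var Z$ tend to $0$ in $L^2$. For $\chi(s)=\E e^{i(tX+sZ)}$, integration by parts gives
\[
\chi'(s)=-\E\big(\la\zeta,tDX+sDZ\ra e^{i(tX+sZ)}\big)=-s\Var(Z)\chi(s)+o(1),
\]
uniformly for $|s|\le|t|$. It remains to integrate this equation from $0$ to $t$.
\end{proof}

The second fact gives lower bounds on moments that are linear in $p$, whereas Gaussian moments grow like $\sqrt p$.

\begin{lemma}\label{l:Lp}
There is an absolute constant $c>0$ such that, for $p\ge5$ and symmetric kernels $f_2,f_4$,
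\[
\|I_2^W(f_2)\|_{L^p}\ge cp\,\|f_2\|_{\rm op},\qquad\|I_4^W(f_4)\|_{L^p}\ge cp\,|\la f_4,u\otimes u\ra| .
\]
Here $u$ is any positive semi-definite symmetric $2$-tensor of finite rank with $\|u\|=1$.
\end{lemma}

\begin{proof}
If $e$ is a unit eigenvector of $f_2$ with eigenvalue $\gamma$, then $\E(I_2^W(f_2)\mid W(e))=\gamma(W(e)^2-1)$. The first bound follows.

For the second, write $u=\sum u_i\,e_i\otimes e_i$ with orthonormal $e_i$ and $u_i\ge0$. Put $\eps=1/(p-1)$, $\gamma_i=u_i/\sqrt\eps$ and $h=\sum\sqrt{\gamma_i}N_ie_i$, where the $N_i$ are independent standard normal variables, independent of $W$. Let
\[
\Theta=\E\big(e^{W(h)-\|h\|^2/2}\mid W\big)=\prod_i(1+\gamma_i)^{-1/2}\exp\Big(\frac{\gamma_iW(e_i)^2}{2(1+\gamma_i)}\Big).
\]
The Cameron--Martin formula and Wick's formula give
\[
\E\big(\Theta\,I_4^W(f_4)\big)=\E\la f_4,h^{\otimes4}\ra=3(p-1)\la f_4,u\otimes u\ra .
\]
We have $\eps\gamma_i\le1/2$. Using $\log(1+x)\ge x-x^2/2$ for $x\ge0$ and $-\log(1-x)\le x+x^2$ for $0\le x\le1/2$, we find
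\[
\E\,\Theta^{1+\eps}=\prod_i(1+\gamma_i)^{-\eps/2}(1-\eps\gamma_i)^{-1/2}\le\exp\Big(\eps\sum_i\gamma_i^2\Big)=\exp(1).
\]
As $1+\eps$ is the exponent conjugate to $p$, H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Suppose first that $F$ has an atom. Then $\int_{B_n}r^2\gtrsim n^3$ by Lemma \ref{l:F}(b), so $\sigma_n\asymp v_n\asymp n^3$ and \eqref{C2} fails along every sequence. So does the CLT, because the normalized length is at least $-m\vol(Q_n)/\sigma_n$, which is bounded below.

From now on $F$ has no atom, so $E_n(G)\le G^{\otimes2}\{|k-k'|\le\sqrt3/n\}\to0$. Since $g$ is bounded, $s_n^2\lesssim n^6E_n(G)$. Hence
\begin{equation}\label{e:small}
s_n=o(n^3),\qquad n^3E_n(\nu)\le s_n^2/n^3=o(s_n).
\end{equation}
By \eqref{e:dom}, \eqref{e:scales}, \eqref{e:small} and Lemmas \ref{l:F} and \ref{l:I2},
\begin{align}
\eqref{C1}&\iff\|f_{2,n}\|_{\rm op}=o(s_n),\label{e:C1}\\
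\eqref{C2}&\iff n^3E_n(G)=o(s_n)\iff n^3E_n(F_j)=o(s_n)\text{ for every }j.\label{e:C2}
\end{align}

\smallskip
\textbf{Step 1: contractions.} Let $\rho_j=\int_{Q_n-Q_n}R^j$. By \eqref{e:R}, $\rho_2=o(n^3)$ and $\rho_4\lesssim s_n^2/n^3$. Therefore
\begin{equation}\label{e:rho3}
\rho_j\le\rho_3\le(\rho_2\rho_4)^{1/2}=o(s_n)\qquad\text{for }j\ge3 .
\end{equation}
On $Q_n^4$, consider the functions $a=R(x-y)R(x'-y')$ and $b=R(x-x')R(y-y')$. Let $q\ge4$ be even and $1\le l<q$. Since $\|\iota_x^*\iota_y\|=R(x-y)$, formula \eqref{e:kernel} gives
\[
\|f_{q,n}\otimes_lf_{q,n}\|^2\le\|\tau_q\|^4\int_{Q_n^4}a^lb^{q-l}.
\]
By symmetry we may take $l\le q/2$. As $a,b\le1$, the integrand is at most $a^2b^{q/2}$ if $l\ge2$, and at most $(ab^{q/4})\,b^2$ if $l=1$. From $2a^2\le R(x-y)^4+R(x'-y')^4$ we get
\[
\int a^2b^{q/2}\le\vol(Q_n)\,\rho_4\,\rho_{q/2}^2\lesssim s_n^2\rho_{q/2}^2,
\]
and we also have $\int b^4\le(\vol(Q_n)\rho_4)^2\lesssim s_n^4$. Using Cauchy--Schwarz when $l=1$, we conclude that
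\begin{equation}\label{e:contr}
\|f_{q,n}\otimes_lf_{q,n}\|^2\lesssim s_n^2\rho_{q/2}^2+s_n^3\rho_{q/2}.
\end{equation}
By \eqref{e:rho3}, the contractions of $f_{q,n}/\sigma_n$ tend to $0$ for every even $q\ge6$, without any further assumption.

\smallskip
\textbf{Step 2: sufficiency.} Under \eqref{C2}, $\rho_2=o(s_n)$ by \eqref{e:R} and \eqref{e:C2}, so \eqref{e:contr} handles $q=4$ as well. Under \eqref{C1},
\[
\|f_{2,n}\otimes_1f_{2,n}\|\le\|f_{2,n}\|_{\rm op}\|f_{2,n}\|=o(\sigma_n^2).
\]
Apply Lemma \ref{l:indep} with $X_n=0$ to $\sigma_n^{-1}\sum_{q<N}I_{2q}(Q_n)$. By Lemma \ref{l:tail} the remainder has variance at most $C\eps_N$, uniformly for large $n$. Letting $N\to\infty$ gives the CLT.

\smallskip
\textbf{Step 3: separating the chaoses.} Conversely, assume the CLT along a sequence. It suffices to show that every subsequence has a further subsequence along which \eqref{C1} and \eqref{C2} hold. Put $X_{q,n}=I_q(Q_n)/\sigma_n$, $X_n=X_{2,n}+X_{4,n}$ and $Z_n=\sum_{q\ge3}X_{2q,n}$. We may assume that $\Var Z_n\to\tau\in[0,1]$.

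By Step 1 and the same truncation, the conclusion of Lemma \ref{l:indep} holds for $X_n$ and $Z_n$. Hence $X_n$ converges in distribution to $N(0,1-\tau)$. By hypercontractivity its moments converge too, so $\limsup\|X_n\|_{L^p}\le\sqrt p$ for every $p\ge5$.

Let $\mathcal O$ be the element of the Ornstein--Uhlenbeck semigroup that multiplies the $q$-th chaos by $2^{-q/2}$. It is a contraction on every $L^p$, and $X_{2,n}=4\mathcal OX_n-X_n$. Therefore
\begin{equation}\label{e:subg}
\limsup\|X_{q,n}\|_{L^p}\le6\sqrt p,\qquad q=2,4 .
\end{equation}

\smallskip
\textbf{Step 4: necessity.} By Lemma \ref{l:Lp} and \eqref{e:subg}, $\limsup\|f_{2,n}\|_{\rm op}/\sigma_n\le6/(c\sqrt p)$. Letting $p\to\infty$ gives \eqref{C1}, by \eqref{e:C1}.

Next fix $j$ with $F_j\ne0$. Let $S$ run over the finitely many non-empty intersections of $T_j$ with the cells of mesh $1/(N_0n)$, and put
\[
u=\sum_S\big(\ind_S\otimes\ind_{-S}+\ind_{-S}\otimes\ind_S\big)=\frac12\sum_S\big(h_S\otimes h_S+h'_S\otimes h'_S\big),
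\]
where $h_S=\ind_S+\ind_{-S}$ and $h'_S=i(\ind_S-\ind_{-S})$ belong to $\cH$. So $u$ is positive semi-definite and has finite rank. It is an indicator function, and $\|u\|^2=\int u\,dF^{\otimes2}=2E_{N_0n}(F_j)$.

Where $u\otimes u\ne0$, two of the four frequencies lie in $T_j$, two lie in $-T_j$, and $|k_1+\dots+k_4|_\infty\le2/(N_0n)$. There $\operatorname{Re}f^\xi_{4,n}\le-m\vol(Q_n)/100$, by \eqref{e:caps} and \eqref{e:N0}. Hence
\[
\frac{|\la f^\xi_{4,n},u\otimes u\ra|}{\|u\|^2}\gtrsim n^3\|u\|^2\asymp n^3E_n(F_j).
\]
Conditioning on $\xi$ is a contraction on $L^p$. So \eqref{e:xikernel}, Lemma \ref{l:Lp} and \eqref{e:subg} give $\limsup n^3E_n(F_j)/\sigma_n\le C/\sqrt p$, with $C$ independent of $p$. Letting $p\to\infty$ gives \eqref{C2}, by \eqref{e:C2}.
\end{proof}

\subsection{Linear variance}

\begin{proof}[Proof of Corollary \ref{c:linear}]
Clearly (c) implies (b), and (b) implies (a) by Theorem \ref{t:main}(i).

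Assume (a). Then $\sigma_n\asymp s_n\asymp v_n\asymp n^{3/2}$, so $g\in L^4$, and $R\in L^4$ by \eqref{e:R}. By \eqref{e:I2a}, \eqref{e:arc} and dominated convergence, each $\Var I_{2q}(Q_n)/\vol(Q_n)$ converges. Lemma \ref{l:tail} allows us to sum the limits, so $\sigma_n^2/\vol(Q_n)$ tends to
\[
V=m^2\int_{\R^3}(\cL r)^2+\sum_{q\ge2}\int_{\R^3}\E\big(\Psi_{2q}(Y(0))\Psi_{2q}(Y(x))\big)\,dx ,
\]
and $0<V<\infty$ because $\sigma_n^2\asymp n^3$.

By Plancherel's theorem $LF$ has a density $h\in L^2(\R^3)$. Thus $\nu(B(k,1/n))\lesssim n^{-3/2}\|h\ind_{B(k,1/n)}\|_2=o(n^{-3/2})$ uniformly in $k$, which is \eqref{C1}. Finally, $\int_{B_n}r^2\lesssim t^3+n^{3/2}(\int_{|x|>t}r^4)^{1/2}$ for every $t>0$, which gives \eqref{C2}.
\end{proof}

\subsection{Isotropic case}

\begin{proof}[Proof of Corollary \ref{c:iso}]
Write $g=g_0+g_1$, where $g_0$ is the Fourier transform of the restriction of $G$ to the shell $\{|L|\le1/2\}$. Both terms are mixtures of the functions $\sin(t|x|)/(t|x|)$ with $t>0$, and for $g_0$ the values of $t$ are bounded away from zero. So $|g_0(x)|\le C/(1+|x|)$ and $g_1(x)\to0$ as $|x|\to\infty$. Outside the shell $G\le C\nu$, so $\int_{B_n}g_1^2\lesssim n^3E_n(\nu)$. Consequently, for every $\eps>0$,
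\begin{equation}\label{e:iso}
\int_{B_n}g^2\lesssim n+n^3E_n(\nu),\qquad\int_{B_n}g^4\le C_\eps+\eps\,n^3E_n(\nu).
\end{equation}
In particular,
\begin{equation}\label{e:isov}
v_n^2\asymp n^3+n^6E_n(\nu).
\end{equation}

(i) If $\cL r\in L^2$, then $s_n^2/n^3\lesssim1+\int_{B_n}g^4$ by \eqref{e:scales} and Lemma \ref{l:F}(b). Taking $\eps$ small in \eqref{e:iso} shows that $s_n^2/n^3$ is bounded, and Corollary \ref{c:linear} applies. Otherwise $s_n^2/n^3\to\infty$, and \eqref{e:iso} gives $n^3\int_{B_n}g^4=o(s_n^2)$. By Lemma \ref{l:tail},
\begin{equation}\label{e:reduc}
\|\ell(Q_n)-\E\ell(Q_n)-I_2(Q_n)\|_{L^2}=o(\sigma_n),
\end{equation}
and we conclude with \eqref{e:I2a}.

(ii) The measure $F$ has no atom, so \eqref{C2} holds by \eqref{e:iso}, \eqref{e:small} and \eqref{e:C2}. Since $L(0)=1$, \eqref{C1} implies $n^3F(B_{1/n})=o(v_n)$.

Conversely, assume this last condition and fix $t>1$. As $v_n$ is increasing, $n^3F(B_{(t+1)/n})=o(v_{n/(t+1)})=o(v_n)$. This deals with the balls $B(k,1/n)$ with $|k|\le t/n$. If $|k|>t/n$, the ball has $N_t$ rotated copies whose centers are at mutual distance at least $4/n$, where $N_t\to\infty$ with $t$. Each copy meets at most $27$ cells and no cell meets two copies. Hence $N_t\,\nu(B(k,1/n))^2\le27E_n(\nu)\lesssim v_n^2/n^6$. Letting $t\to\infty$ gives \eqref{C1}. The last assertion follows from $v_n\gtrsim n^{3/2}$.
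\end{proof}

\subsection{Monochromatic random waves}\label{sec:mono}

Let $F$ be carried by the unit sphere, with $\Lambda=I/3$. The condition on $\Lambda$ holds, for instance, if $F$ is invariant under the symmetries of the cube. Then $\nu=0$ and $\cL r=0$, so \eqref{C1} holds. By Theorem \ref{t:main}, $\sigma_n^2\asymp n^3\int_{B_n}r^4$, and the CLT holds if and only if
\[
\Big(\int_{B_n}r^2\Big)^2=o\Big(n^3\int_{B_n}r^4\Big).
\]

\begin{proposition}\label{p:mono}
Consider waves of this type for which $F$ has a density on $\Sp^2$.
\begin{enumerate}[(i)]
\item If the density belongs to $L^2(\Sp^2)$, then statement (c) of Corollary \ref{c:linear} holds.
\item For every $0<\alpha<1/2$ there is such a wave with $\sigma_n^2\asymp n^{6-4\alpha}$ for which the CLT fails along every sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Stein--Tomas theorem \cite[Chapter IX]{St} states that a measure with an $L^2$ density on $\Sp^2$ has its Fourier transform in $L^4(\R^3)$. So Corollary \ref{c:linear} applies.

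(ii) Let $\mu(dy)=|y|^{\alpha-2}\ind_{|y|<1/2}\,dy$ on $\R^2$, and let $F_0$ be its image under $y\mapsto(y,\sqrt{1-|y|^2})$. Let $F$ be the normalized sum of the images of $F_0$ under the symmetries of the cube. The ball of radius $1/n$ around $(0,0,1)$ has $F$-measure $\gtrsim n^{-\alpha}$. So $\int_{B_n}r^2\gtrsim n^{3-2\alpha}$ by Lemma \ref{l:F}(b), and $\int_{B_n}r^4\gtrsim n^{3-4\alpha}$ by Cauchy--Schwarz.

The projection of $F_0*F_0$ on the first two coordinates is $\mu*\mu$, whose density is at most $C|y|^{2\alpha-2}$. Merging the cells of each vertical column can only increase $E_n$. Hence
\[
\int_{B_n}r^4\lesssim\int_{B_n}|\widehat F_0|^4\lesssim n^3E_n(F_0*F_0)\lesssim n^{3-4\alpha}\sum_{z\in\Z^2}(1+|z|)^{4\alpha-4}\lesssim n^{3-4\alpha}.
\]
Thus $v_n\asymp n^{3-2\alpha}$, and \eqref{C2} fails along every sequence.
\end{proof}

The waves in (ii) solve the Helmholtz equation and have no spectral mass near the origin. Their non-Gaussian behaviour comes from the fourth chaos.

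\subsection{Power law model}\label{sec:power}

For $\beta<1$, let
\[
\mu_\beta(dk)=\frac{1-\beta}{4\pi}|k|^{-2-\beta}dk,\qquad F^{(\beta)}=\ind_{B_1}\mu_\beta .
\]
The range $0<\beta<1/4$ of the next statement is treated in \cite{DEL}. As there, the limit is identified by the scaling argument of \cite{DM}.

\begin{proposition}\label{p:power}
Let $F=F^{(\beta)}$.
\begin{enumerate}[(i)]
\item If $\beta<-1/2$, then $\sigma_n^2\asymp n^3$. If $\beta=-1/2$, then $\sigma_n^2\asymp n^3\log n$. In both cases the CLT holds.
\item If $-1/2<\beta<1$, then $\sigma_n^2\asymp n^{4+2\beta}$, and $n^{-2-\beta}(\ell(Q_n)-\E\ell(Q_n))$ converges in distribution to the non-Gaussian variable $-\frac m2(\mathcal R+\mathcal R')$. Here $\mathcal R,\mathcal R'$ are independent copies of the double Wiener integral of $\widehat{\ind_Q}(k+k')$ with control measure $\mu_\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
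We have $\mu_\beta(C_z)\asymp n^{\beta-1}(1+|z|)^{-2-\beta}$. The function $|L|$ is bounded on $B_1$ and bounded away from zero near the origin. By \eqref{e:isov},
\[
v_n^2\asymp n^3+n^{4+2\beta}\sum_{z\in\Z^3,\,|z|\le n}(1+|z|)^{-4-2\beta},
\]
which gives the three orders. As $n^3F(B_{1/n})=n^{2+\beta}$, Corollary \ref{c:iso} shows that the CLT holds exactly when $\beta\le-1/2$.

If $\beta>-1/2$, then \eqref{e:reduc} applies, and $I_2(Q_n)$ is the sum of two independent copies of $I_2^W(f^\xi_{2,n})$. After rescaling the frequencies by $n$, the variable $n^{-2-\beta}I^W_2(f^\xi_{2,n})$ has the law of the double integral, with control measure $\mu_\beta$, of
\[
-\frac m2\,\widehat{\ind_Q}(k+k')\big(1+n^{-2}\la Ak,k'\ra\big)\ind_{B_n}(k)\ind_{B_n}(k').
\]
This kernel converges pointwise and is dominated by $C|\widehat{\ind_Q}(k+k')|$. The latter function belongs to $L^2(\mu_\beta^{\otimes2})$, by Lemma \ref{l:F}(a) and monotone convergence, because $\sum_z(1+|z|)^{-4-2\beta}<\infty$. So the kernels converge in $L^2$, and the result follows.
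\end{proof}

For $\beta>-1/2$ this model satisfies \eqref{C2} but not \eqref{C1}.

Finally, take $-1/2<\beta<0$ and let $F$ be the average of $F^{(\beta)}$ and the uniform probability on $\Sp^2$. Then $3\lambda=\int|k|^2F(dk)<1$, so $L$ is a non-zero constant on $\Sp^2$. The sphere meets $O(n^2)$ cells, so $E_n(\nu)\gtrsim n^{-2}$ and $v_n\gtrsim n^2$. Since $n^3F(B_{1/n})\asymp n^{2+\beta}=o(n^2)$, the CLT holds for $F$. It fails for $F^{(\beta)}$, although the two measures are proportional near the origin.

\end{document}
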